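\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=.9in,vmargin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\da}{\hspace{-2pt}\downarrow}
\newcommand{\fl}[1]{\lfloor #1\rfloor_m}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cS}{{\cal S}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\ba}{{\bf a}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Newton inequalities for $m$-level hit numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haglund, Ono, and Wagner proved that the hit polynomial of a Ferrers board has only real zeros, so that the hit numbers satisfy Newton's inequalities. We show that the $q$-hit numbers of Garsia and Remmel satisfy these inequalities coefficient by coefficient, and that they are strongly $q$-log-concave. In each inequality, the difference of the two sides is even symmetric and unimodal. The theorem is proved for the $m$-level hit numbers of an arbitrary Ferrers board, and so includes the $q$-Eulerian numbers of the symmetric groups and of their wreath products with cyclic groups. We also settle two problems of Barrese, Loehr, Remmel, and Sagan. First, the $m$-level $p,q$-hit numbers have nonnegative coefficients exactly for singleton boards, while at $p=1$ they do for all Ferrers boards. Second, the factorization theorem for weighted file placements has a $p,q$-analogue. We close with a conjecture about minors of higher order.
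\end{abstract}

\section{Introduction}
\label{i}

We begin with a theorem of Haglund, Ono, and Wagner about hit numbers. The \emph{Ferrers board} $B=(b_1,\dots,b_n)$, where $0\le b_1\le\dots\le b_n$, has $b_j$ bottom-justified cells in column $j$. Its number of cells is $|B|$. Suppose that $B$ lies in the $n\times n$ square. The $k$th \emph{hit number}, $h_k$, counts the ways to put $n$ nonattacking rooks on the square with exactly $k$ of them on $B$. For a staircase one obtains the Eulerian numbers.

\begin{thm}[\cite{how}]
\label{how}
For any Ferrers board in the $n\times n$ square, $\sum_k h_kx^k$ has only real zeros.\qed
\end{thm}

It follows that the hit numbers are log-concave. In fact, they satisfy \emph{Newton's inequalities}
\begin{equation}
\label{newton}
k(n-k)\,h_k^2\ \ge\ (k+1)(n-k+1)\,h_{k-1}h_{k+1}.
\end{equation}
Garsia and Remmel~\cite{gr} refined the hit numbers to polynomials in $q$. These polynomials have since appeared in the elementary expansions of chromatic quasisymmetric functions~\cite{an,ls}. Our main purpose is to lift~\eqref{newton} to this refinement, one power of $q$ at a time.

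We will work in the more general setting of Briggs and Remmel~\cite{br}, with the conventions of Barrese, Loehr, Remmel, and Sagan~\cite{blrs}. Fix a positive integer $m$. From now on, all boards lie in the rectangle with $mn$ rows and $n$ columns. Starting at the bottom, group the rows into $n$ \emph{levels} of $m$ rows each. An \emph{$m$-level rook placement} is a set $P\subseteq B$ meeting each level and each column at most once. The placements of $n$ rooks on the whole rectangle correspond to the elements of the wreath product $C_m\wr\fS_n$.

Call a cell of $B$ \emph{cancelled} if some rook of $P$ is in its level and strictly to its left. Among the cells of $B$ which are not cancelled, let $\alpha(P)$, $\beta(P)$, and $\epsilon(P)$ count those above a rook, those below a rook, and those in a column with no rook. Put
$$
[x]=\frac{p^x-q^x}{p-q}
\quad\text{and}\quad
[x]\da_{k,m}=[x][x-m]\cdots[x-(k-1)m].
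$$
The \emph{$p,q$-rook numbers} are
\begin{equation}
\label{rook}
r_k[B]=\sum_P p^{\beta(P)-m(c_1+\dots+c_k)}q^{\alpha(P)+\epsilon(P)},
\end{equation}
where $P$ runs over the $m$-level placements of $k$ rooks on $B$ and $c_1,\dots,c_k$ are the occupied columns. The \emph{$p,q$-hit numbers} $h_k[B]$ are defined by
\begin{equation}
\label{hit}
\sum_{k=0}^n h_k[B]x^k=\sum_{k=0}^n r_k[B]\ [m(n-k)]\da_{n-k,m}\ p^{m\left(\binom{k+1}{2}+k(n-k)\right)}
\prod_{\ell=n-k+1}^n\bigl(x-q^{m\ell}p^{m(n-\ell)}\bigr).
\end{equation}
We write $h_k(q)$ for the value of $h_k[B]$ at $p=1$. When $m=1$ these are the Garsia-Remmel $q$-hit numbers.

Let $\fl{b}$ be the largest multiple of $m$ not exceeding $b$. A Ferrers board is a \emph{singleton board} if $\fl{b_{j+1}}>\fl{b_j}$ whenever $j<n$ and $m$ does not divide $b_j$. Briggs and Remmel~\cite{br} proved that $h_k[B]$ has nonnegative coefficients for singleton boards. For $m=1$, Haglund~\cite{hag} proved that each $h_k(q)$ is symmetric and unimodal. To combine these properties, call a polynomial in $q$ \emph{balanced} if it is zero, or if its coefficients from the lowest term to the highest form a symmetric, unimodal sequence of nonnegative integers. We can now state our main result.

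\begin{thm}[$q$-Newton Theorem]
\label{main}
Let $B$ be any Ferrers board in the $mn\times n$ rectangle. The following polynomials are balanced. In particular, their coefficients are nonnegative.
\begin{enumerate}
\item[(i)] $h_k(q)$, for $0\le k\le n$.
\item[(ii)] $h_j(q)h_k(q)-h_{j-1}(q)h_{k+1}(q)$, for $1\le j\le k\le n-1$.
\item[(iii)] $q^{m(k-j+1)}[mj]\,[m(n-k)]\,h_j(q)h_k(q)-[m(k+1)]\,[m(n-j+1)]\,h_{j-1}(q)h_{k+1}(q)$, for the same $j$ and $k$, with $p=1$ in the brackets.
\end{enumerate}
\end{thm}

Setting $j=k$ and $q=1$ in (iii) gives~\eqref{newton}. The nonnegativity in (ii) is known as \emph{strong $q$-log-concavity}. It cannot be read off from (iii), since one may not cancel a factor from a coefficientwise inequality. This property was established for the $q$-binomial coefficients by Butler~\cite{but} and for the $q$-Stirling numbers by Leroux~\cite{ler}, and Sagan~\cite{sag} developed inductive proofs of such results. For the $q$-Eulerian numbers, Savage and Visontai~\cite{sv} proved real-rootedness for each fixed $q>0$, which compares values rather than coefficients. As far as we know, the statements in (ii) and (iii) are new even when $m=1$. They concern the $2\times2$ minors of the matrix $(h_{j-i}(q))$. A full $q$-analogue of Theorem~\ref{how} would treat minors of every size, and we are only able to state that as a conjecture.

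The next section replaces a board by a vector of integers and derives a recursion. Section~\ref{ns} contains the heart of the argument, a family of inequalities which this recursion preserves. The $q$-Newton Theorem is deduced in Section~\ref{pf}. The rest of the paper concerns questions from~\cite{blrs}. Section 9.3 of that article asks which Ferrers boards have nonnegative hit numbers, both in $p,q$ and at $p=1$. Part (i) above answers the second question, and Section~\ref{pq} answers the first. Section 9.2 of~\cite{blrs} asks for a $p,q$-analogue of the factorization theorem for weighted file placements. We give one in Section~\ref{w} and determine when the associated hit numbers are nonnegative. The final section lists some open questions.

\section{Factor vectors}
\label{fv}

In this section and the next two we set $p=1$. A \emph{zone} of $B$ is a maximal interval $z$ of column indices on which $\fl{b_j}$ is constant. Its \emph{remainder} is $\rho(z)=\sum_{j\in z}(b_j-\fl{b_j})$. Define the \emph{factor vector} $\ba(B)=(a_1,\dots,a_n)$ by
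$$
a_j=\begin{cases}
\fl{b_j}-(j-1)m+\rho(z)&\text{if $j$ is the largest index in the zone $z$,}\\
\fl{b_j}-(j-1)m&\text{otherwise.}
\end{cases}
$$
This is the negative of the root vector in~\cite{blrs}. Its entries sum to $|B|-m\binom n2$. For a singleton board it simplifies to $a_j=b_j-(j-1)m$. Our running example will be $B=(1,3,3)$ with $m=2$. This board is not singleton, and $\ba(B)=(1,0,0)$.

We need two known facts. The first is the case $p=1$ of Theorem 3.3 in~\cite{blrs}. The second combines Proposition 4.2 and Lemma 4.3 of the same article.

\begin{thm}[\cite{blrs}]
\label{known}
Let $B$ be a Ferrers board with factor vector $(a_1,\dots,a_n)$.
\begin{enumerate}
\item[(i)] We have $\displaystyle\sum_{k=0}^n r_k[B]\ [x]\da_{n-k,m}=\prod_{j=1}^n[x+a_j]$.
\item[(ii)] If $l_i$ is the number of cells of $B$ in level $i$, then $(l_n,\dots,l_1)$ is a singleton board whose factor vector is a rearrangement of $\ba(B)$.\qed
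\end{enumerate}
\end{thm}

Note that the board in (ii) again lies in the $mn\times n$ rectangle. So the nonnegativity of $h_k(q)$ already follows from this theorem and the result of Briggs and Remmel. To go further, we must know which vectors can occur.

Call an integer vector $\ba=(a_1,\dots,a_n)$ \emph{admissible} if, for each $j$, every multiple $c$ of $m$ with
$$
a_j<c\le0\quad\text{or}\quad m\le c<a_j
$$
is an entry of $\ba$. Write $\ba+m$ and $m-\ba$ for the vectors with entries $a_j+m$ and $m-a_j$. If $\ba$ is admissible then so is $m-\ba$. If in addition $0$ is an entry of $\ba$, then $\ba+m$ is admissible.

\begin{lem}
\label{adm}
A vector is admissible if and only if it is a rearrangement of the factor vector of a singleton board in the $mn\times n$ rectangle. In particular, $\ba(B)$ is admissible for every Ferrers board $B$ in the rectangle.
\end{lem}

\begin{proof}
A sequence $(b_1,\dots,b_n)$ is a singleton board in the rectangle exactly when $b_1\ge0$, $b_n\le mn$, and each $b_{j+1}$ is at least the smallest multiple of $m$ which is $\ge b_j$. In terms of $a_j=b_j-(j-1)m$, these conditions say that
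\begin{equation}
\label{walk}
a_1\ge0,\qquad a_n\le m,\qquad\text{and no multiple $c$ of $m$ satisfies $a_{j+1}<c<a_j$ for any $j$.}
\end{equation}
Assume~\eqref{walk}, and let $c$ be a multiple of $m$. If $a_j<c\le0$, then the entry just before the first one smaller than $c$ must equal $c$. If $m\le c<a_j$, then the entry just after the last one larger than $c$ must equal $c$. So the vector is admissible.

Conversely, take an admissible vector. List its nonpositive entries in weakly decreasing order, followed by its positive entries in weakly decreasing order. If the first list is nonempty then it starts with $0$. If the second is nonempty then it ends with an entry which is at most $m$. Neither list skips a multiple of $m$, and so~\eqref{walk} holds. The last assertion follows from Theorem~\ref{known}(ii).
\end{proof}

It will be helpful to center all polynomials at exponent zero. Let $v=q^{1/2}$ and, for any integer $a$, put
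$$
\br a=\frac{v^a-v^{-a}}{v-v^{-1}}=v^{1-a}[a].
$$
For any integer vector $\ba=(a_1,\dots,a_n)$, define Laurent polynomials $T^{\ba}_k$ in $v$ by
\begin{equation}
\label{T}
\sum_{k} T_k^{\ba}s^k=\prod_{\ell=0}^n\bigl(1-sv^{m(2\ell-n)}\bigr)\ \sum_{i\ge0}s^i\prod_{j=1}^n\br{mi+a_j}.
\end{equation}
They do not depend on the order of the entries of $\ba$. For the empty vector, $T_0=1$ and all other $T_k$ vanish. The substitution $s=tv^{mn}$ turns~\eqref{T} into
\begin{equation}
\label{Tq}
\sum_k v^{a_1+\dots+a_n-n+mnk}\ T_k^{\ba}t^k=\prod_{\ell=0}^n\bigl(1-tq^{m\ell}\bigr)\ \sum_{i\ge0}t^i\prod_{j=1}^n[mi+a_j].
\end{equation}
The next two lemmas are versions of standard computations in $q$-rook theory~\cite{br,gr,hag}.

\begin{lem}
\label{Tprop}
Let $\ba=(a_1,\dots,a_n)$ be an integer vector and $\ba'=(a_1,\dots,a_{n-1})$. For every integer $k$ the following hold.
\begin{enumerate}
\item[(i)] $T^{\ba}_k=\br{a_n+mk}\,T^{\ba'}_k+\br{m(n+1)-a_n-mk}\,T^{\ba'}_{k-1}$.
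\item[(ii)] $T^{m-\ba}_k=T^{\ba}_{n-k}$.
\item[(iii)] If $0$ is an entry of $\ba$, then $T^{\ba}_k=T^{\ba+m}_{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T(s)=E(s)G(s)$ for equation~\eqref{T}, where $E(s)$ is the product over $\ell$. Use primes for the same series attached to $\ba'$. Then
$$
(v-v^{-1})G(s)=v^{a_n}G'(sv^m)-v^{-a_n}G'(sv^{-m})
$$
and $E(s)=(1-sv^{\mp mn})E'(sv^{\pm m})$. Therefore
$$
(v-v^{-1})T(s)=v^{a_n}(1-sv^{-mn})T'(sv^m)-v^{-a_n}(1-sv^{mn})T'(sv^{-m}).
$$
The coefficient of $s^k$ gives (i). Replacing $a_n$ by $m-a_n$ and $k$ by $n-k$ interchanges the two brackets in (i), so (ii) follows by induction on $n$. In (iii), the term $i=0$ of~\eqref{T} vanishes and one shifts the index of summation.
\end{proof}

\begin{lem}
\label{link}
Suppose that $\sum_{k=0}^n r_k\,[x]\da_{n-k,m}=\prod_{j=1}^n[x+a_j]$, and define $h_0,\dots,h_n$ from the $r_k$ by~\eqref{hit} with $p=1$. Then
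$$
h_k=v^{a_1+\dots+a_n-n+mn(n-k)}\ T^{\ba}_{n-k}.
$$
\end{lem}

\begin{proof}
The quotient $[mi]\da_{u,m}/[mu]\da_{u,m}$ is the Gaussian binomial coefficient in base $q^m$ with parameters $i$ and $u$. So the $q$-binomial theorem gives
$$
\sum_{i\ge0}t^i\,[mi]\da_{u,m}=\frac{t^u\,[mu]\da_{u,m}}{\prod_{\ell=0}^u(1-tq^{m\ell})}.
$$
Using the hypothesis with $x=mi$, the right side of~\eqref{Tq} becomes
$$
\sum_{k=0}^n r_k\ [m(n-k)]\da_{n-k,m}\ t^{n-k}\prod_{\ell=n-k+1}^n(1-tq^{m\ell}).
$$
By~\eqref{hit} with $x=1/t$, this equals $\sum_k h_kt^{n-k}$.
\end{proof}

Put $D=|B|+m\binom{n+1}2-n$. Theorem~\ref{known}(i) and the last two lemmas show that
\begin{equation}
\label{hT}
h_k(q)=v^{D-mnk}\ T^{\ba(B)}_{n-k}=v^{D-mnk}\ T^{m-\ba(B)}_k.
\end{equation}
In the running example $D=16$, and the recursion produces
$$
T_0=0,\qquad T_1=\br2^2\br3,\qquad T_2=\br2^2\bigl(\br5+\br3\bigr),\qquad T_3=\br2^2.
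$$
Thus $h_3(q)=0$ and
$$
h_0(q)=q^7(1+q)^2,\quad h_1(q)=q^2(1+q)^2(1+2q+2q^2+2q^3+q^4),\quad h_2(q)=(1+q)^2(1+q+q^2).
$$

\section{Newton sequences}
\label{ns}

Let $\cS$ be the set of linear combinations of $\br1,\br2,\dots$ with nonnegative integer coefficients. These are the characters of the finite-dimensional representations of $SL_2$. The Clebsch-Gordan rule
$$
\br a\br b=\br{a+b-1}+\br{a+b-3}+\dots+\br{a-b+1}\qquad(a\ge b\ge1)
$$
shows that $\cS$ is closed under multiplication. Suppose that $f\in\cS$ and that $v^ef$ is a polynomial in $q$. Then $v^ef$ is a sum of strings of consecutive powers of $q$, all centered at $q^{e/2}$, and so it is balanced.

We write $f\succeq g$ when $f-g\in\cS$. Inequalities between elements of $\cS$ can be added and multiplied. All of our comparisons of brackets come from the identity
\begin{equation}
\label{ptolemy}
\br a\br b-\br{a+e}\br{b-e}=\br e\br{a-b+e},
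\end{equation}
which holds for all integers $a,b,e$, as one sees by clearing denominators.

The usual approach to log-concavity for a triangular recursion, going back to Kurtz~\cite{kur}, is to expand both products and compare terms. For Lemma~\ref{Tprop}(i), one of the mixed terms is too large to be controlled by log-concavity of the previous row. We will control it with a Newton inequality instead. Since we cannot divide, it will be necessary to carry along a whole family of such inequalities.

Let $a,b$ be integers. A sequence $(T_k)_{k\in{\mathbb Z}}$ of elements of $\cS$ will be called \emph{$(a,b)$-Newton} if, for all integers $j\le k$, we have
\begin{equation}
\label{N1}
T_jT_k\succeq T_{j-1}T_{k+1}
\end{equation}
and also
\begin{equation}
\label{N2}
\br{\xi+m(j-1)}\,\br{\eta-m(k+1)}\,T_jT_k\ \succeq\ \br{\xi+mk}\,\br{\eta-mj}\,T_{j-1}T_{k+1}
\end{equation}
for all integers $\xi\ge a$ and $\eta\ge b$ such that $\xi+m(j-1)\ge0$ and $\eta-m(k+1)\ge0$.

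An $(a,b)$-Newton sequence is $(a',b')$-Newton whenever $a'\ge a$ and $b'\ge b$. Both inequalities hold automatically if $T_{j-1}T_{k+1}=0$. So a sequence in $\cS$ with only one nonzero term is $(a,b)$-Newton for all $a,b$. Finally, when $j=k+1$ the two sides of~\eqref{N2} are equal, so we may use it in that case as well.

\begin{thm}
\label{step}
Let $(T_k)$ be $(a+m,b)$-Newton. Suppose that $a+mk\ge0$ and $b-m(k+1)\ge0$ whenever $T_k\neq0$. Then the sequence
$$
U_k=\br{a+mk}\,T_k+\br{b-mk}\,T_{k-1}
$$
is $(a,b)$-Newton.
\end{thm}

\begin{proof}
Abbreviate $x_i=\br{a+mi}$ and $y_i=\br{b-mi}$. The hypothesis shows that every $U_k$ is in $\cS$. Fix $j\le k$ and put $d=m(k-j+1)$. We may assume that $U_{j-1}U_{k+1}\neq0$. Then one of $T_{j-2},T_{j-1}$ is nonzero, and so is one of $T_k,T_{k+1}$. Hence
\begin{equation}
\label{range}
a+m(j-1)\ge0\quad\text{and}\quad b-m(k+1)\ge0.
\end{equation}
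Thus $x_i$ and $y_i$ lie in $\cS$ for $j-1\le i\le k+1$. The products to be compared are
\begin{align*}
U_jU_k&=x_jx_k\,T_jT_k+y_jy_k\,T_{j-1}T_{k-1}+L,\\
U_{j-1}U_{k+1}&=x_{j-1}x_{k+1}\,T_{j-1}T_{k+1}+y_{j-1}y_{k+1}\,T_{j-2}T_k+R,
\end{align*}
where the mixed terms are
$$
L=x_ky_j\,T_{j-1}T_k+x_jy_k\,T_jT_{k-1}
\quad\text{and}\quad
R=x_{j-1}y_{k+1}\,T_{j-1}T_k+x_{k+1}y_{j-1}\,T_{j-2}T_{k+1}.
$$

We first bound the mixed terms. Apply~\eqref{N2} to $T$ with parameters $(a+m,b)$, using the index pairs $(j,k-1)$ and $(j-1,k)$. This is permitted by~\eqref{range} and gives
$$
x_jy_k\,T_jT_{k-1}\succeq x_ky_j\,T_{j-1}T_k
\quad\text{and}\quad
x_{j-1}y_{k+1}\,T_{j-1}T_k\succeq x_{k+1}y_{j-1}\,T_{j-2}T_{k+1}.
$$
Consequently
\begin{equation}
\label{mixed}
L\succeq2x_ky_j\,T_{j-1}T_k
\quad\text{and}\quad
2x_{j-1}y_{k+1}\,T_{j-1}T_k\succeq R.
\end{equation}

Next we prove~\eqref{N1} for $U$. Three applications of~\eqref{ptolemy} with $e=d$ give
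$$
x_jx_k-x_{j-1}x_{k+1}=y_jy_k-y_{j-1}y_{k+1}=\br d\br m
\quad\text{and}\quad
x_ky_j-x_{j-1}y_{k+1}=\br d\br{a+b-m}.
$$
All of these are in $\cS$, since adding the inequalities~\eqref{range} shows that $a+b-m\ge d$. The first two identities, together with~\eqref{N1} for $T$, show that the first two terms of $U_jU_k$ dominate the first two terms of $U_{j-1}U_{k+1}$. The third identity and~\eqref{mixed} show that $L\succeq R$.

It remains to prove~\eqref{N2} for $U$. Take $\xi\ge a$ and $\eta\ge b$, and put $X_i=\br{\xi+mi}$ and $Y_i=\br{\eta-mi}$. These too are in $\cS$ for $j-1\le i\le k+1$. We must show that
\begin{equation}
\label{goal}
X_{j-1}Y_{k+1}\,U_jU_k\succeq X_kY_j\,U_{j-1}U_{k+1}.
\end{equation}
By~\eqref{ptolemy},
\begin{equation}
\label{swap}
X_{j-1}x_k-X_kx_{j-1}=\br d\br{\xi-a}\in\cS
\quad\text{and}\quad
Y_{k+1}y_j-Y_jy_{k+1}=\br d\br{\eta-b}\in\cS.
\end{equation}
For the first terms, use~\eqref{N2} for $T$ with parameters $(a+m,\eta)$ and indices $(j,k)$. Multiplying it by the first inequality from~\eqref{swap} yields
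$$
(X_{j-1}x_k)(x_jY_{k+1}\,T_jT_k)\succeq(X_kx_{j-1})(x_{k+1}Y_j\,T_{j-1}T_{k+1}).
$$
For the second terms, use parameters $(\xi+m,b)$ and indices $(j-1,k-1)$. Multiplying by the second inequality from~\eqref{swap} yields
$$
(Y_{k+1}y_j)(X_{j-1}y_k\,T_{j-1}T_{k-1})\succeq(Y_jy_{k+1})(X_ky_{j-1}\,T_{j-2}T_k).
$$
For the mixed terms, \eqref{mixed} and both parts of~\eqref{swap} yield
$$
X_{j-1}Y_{k+1}\,L\succeq2(X_{j-1}x_k)(Y_{k+1}y_j)\,T_{j-1}T_k
\succeq2(X_kx_{j-1})(Y_jy_{k+1})\,T_{j-1}T_k\succeq X_kY_j\,R.
$$
The sum of the last three displays is~\eqref{goal}.
\end{proof}

\section{The $q$-Newton Theorem}
\label{pf}

To iterate Theorem~\ref{step}, consecutive entries of the factor vector should differ by at most $m$. This usually fails if the columns of a board are read from left to right. So we will sort the vector first, as one does when constructing a distinguished board in a rook equivalence class~\cite{blrs}.

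\begin{prop}
\label{iter}
Let $\ba$ be an admissible vector of length $n\ge1$ with largest entry $M$. Then $(T^{\ba}_k)$ is $(M,\,m(n+1)-M)$-Newton. Furthermore, $T_k^{\ba}\ne0$ implies $m(n+1-k)>M$.
\end{prop}

\begin{proof}
Suppose that $\ba$ has a negative entry. Then $0$ is an entry, $\ba+m$ is admissible, and $T_k^{\ba}=T_{k-1}^{\ba+m}$ by Lemma~\ref{Tprop}(iii). This shift of index turns an $(a,b)$-Newton sequence into an $(a-m,b+m)$-Newton sequence. So both assertions for $\ba$ follow from those for $\ba+m$. After repeating this reduction and sorting, we may assume that
$$
0\le a_1\le a_2\le\dots\le a_n=M.
$$
Put $a_0=0$. By admissibility, no multiple of $m$ lies strictly between $a_{i-1}$ and $a_i$. In particular $a_i\le a_{i-1}+m$.

Let $T^{(i)}$ be the sequence attached to $(a_1,\dots,a_i)$ and let $e_i=m(i+1)-a_i$. We show by induction on $i$ that $T^{(i)}$ is $(a_i,e_i)$-Newton, and that
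\begin{equation}
\label{supp}
T^{(i)}_k\ne0\quad\text{implies}\quad k\ge0\quad\text{and}\quad e_i-mk>0.
\end{equation}
This is clear for $i=0$. For $i\ge1$, Lemma~\ref{Tprop}(i) reads
$$
T^{(i)}_k=\br{a_i+mk}\,T^{(i-1)}_k+\br{e_i-mk}\,T^{(i-1)}_{k-1}.
$$
We have $a_{i-1}\le a_i+m$ and $e_{i-1}\le e_i$, so $T^{(i-1)}$ is $(a_i+m,e_i)$-Newton.

Suppose that $T_k^{(i-1)}\neq0$. Then $k\ge0$, so $a_i+mk\ge0$. Also $m(i-k)>a_{i-1}$ by~\eqref{supp}. Being a multiple of $m$, the number $m(i-k)$ must therefore be at least $a_i$. In other words, $e_i-m(k+1)\ge0$. Theorem~\ref{step} now shows that $T^{(i)}$ is $(a_i,e_i)$-Newton.

To check~\eqref{supp}, suppose that $T_k^{(i)}\ne0$, so that certainly $k\ge0$. If the first term of the recursion is nonzero, then $e_i-mk\ge m$ by the previous paragraph. If the second term is nonzero, then $e_i-mk$ is nonnegative by the previous paragraph, and it is not zero. This completes the induction.
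\end{proof}

The parameters in this proposition depend on $M$, whereas those in Newton's inequalities do not. One more use of~\eqref{ptolemy} removes the dependence.

\begin{prop}
\label{classical}
If $\ba$ is admissible of length $n$ and $1\le j\le k\le n-1$, then
$$
\br{mj}\,\br{m(n-k)}\,T^{\ba}_jT^{\ba}_k\ \succeq\ \br{m(k+1)}\,\br{m(n-j+1)}\,T^{\ba}_{j-1}T^{\ba}_{k+1}.
$$
\end{prop}

\begin{proof}
Let $P=T^{\ba}_jT^{\ba}_k$, $R=T^{\ba}_{j-1}T^{\ba}_{k+1}$, and $d=m(k-j+1)$. For integers $X,Y$ put
$$
\Phi(X,Y)=\br X\br YP-\br{X+d}\br{Y+d}R.
$$
We need $\Phi(X,Y)\in\cS$ for $X=mj$ and $Y=m(n-k)$. Since $P\in\cS$, we may assume $R\neq0$.

Replace $\ba$ by $m-\ba$ and $(j,k)$ by $(n-k,n-j)$. By Lemma~\ref{Tprop}(ii), this preserves $P$, $R$, and $d$, and it interchanges $X$ and $Y$. So we may also assume $X\ge Y$.

The largest entry $M$ of an admissible vector is nonnegative. Applying~\eqref{ptolemy} to both products of brackets gives
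$$
\Phi(X,Y)=\Phi(X+M,Y-M)+\br M\br{X-Y+M}\,(P-R).
$$
The last term is in $\cS$ by Proposition~\ref{iter} and~\eqref{N1}. Since $T^{\ba}_{k+1}\neq0$, the same proposition gives $Y-M>0$. So we may use~\eqref{N2} with $\xi=M+m$ and $\eta=m(n+1)-M$. It says precisely that $\Phi(X+M,Y-M)\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The vector $\ba=m-\ba(B)$ is admissible by Lemma~\ref{adm}, and $h_k(q)=v^{D-mnk}T^{\ba}_k$ by~\eqref{hT}. Since $T_k^{\ba}\in\cS$, part (i) follows. The polynomial in (ii) is
$$
v^{2D-mn(j+k)}\bigl(T^{\ba}_jT^{\ba}_k-T^{\ba}_{j-1}T^{\ba}_{k+1}\bigr),
$$
and the expression in parentheses is in $\cS$ by Proposition~\ref{iter}. Finally, with $X=mj$, $Y=m(n-k)$, and $d$ and $\Phi$ as in the previous proof, the polynomial in (iii) is
$$
v^{2D-mn(j+k)}\,v^{X+Y+2d-2}\ \Phi(X,Y).
$$
It is balanced by Proposition~\ref{classical}.
\end{proof}

The proof also shows that $h_k(q)$ is centered at the exponent $(D-mnk)/2$. To illustrate part (ii), the running example has
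$$
h_1(q)^2-h_0(q)h_2(q)=q^4(1+q)^4\,(1+4q+8q^2+11q^3+13q^4+11q^5+8q^6+4q^7+q^8).
$$

We single out one family of boards. Define polynomials $A_{n,k}(q)$, depending on $m$, by
$$
\sum_{i\ge0}[mi+1]^n\,t^i=\frac{\sum_kA_{n,k}(q)t^k}{\prod_{\ell=0}^n(1-tq^{m\ell})}.
$$
For $m=1$, Carlitz's identity~\cite{car} says that $A_{n,k}(q)$ enumerates the permutations in $\fS_n$ with $k$ descents by major index. For larger $m$ one has the corresponding statement for descents and flag major index on $C_m\wr\fS_n$, due to Chow and Gessel~\cite{cg} when $m=2$ and to Chow and Mansour~\cite{cm} in general.

\begin{cor}
The conclusions of Theorem~\ref{main} hold with $A_{n,k}(q)$ in place of $h_k(q)$.
\end{cor}

\begin{proof}
The board $(1,m+1,\dots,(n-1)m+1)$ has factor vector $(1,\dots,1)$. For this board, \eqref{Tq} and Lemma~\ref{link} give $A_{n,k}(q)=h_{n-k}(q)$. The list of polynomials in Theorem~\ref{main} is unchanged when the sequence of hit numbers is reversed.
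\end{proof}

\section{The $p,q$-hit numbers}
\label{pq}

We now restore the variable $p$. It was observed in~\cite{blrs} that $h_0[B]$ has negative coefficients when $B=(1,1,1)$ and $m=2$. We will see that every non-singleton board has a hit number with a negative coefficient, and that a small change in the exponent of $p$ cures the problem.

A rook in column $c$ cancels at most $m(n-c)$ cells. Define the \emph{deficit} of an $m$-level placement $P$ with occupied columns $c_1,\dots,c_k$ to be
$$
\delta(P)=\sum_{i=1}^km(n-c_i)-(\text{the number of cancelled cells of $B$}).
$$
Distinct rooks cancel disjoint sets of cells. So $\delta(P)$ is the sum of the deficits of the individual rooks, and these are nonnegative. A rook in column $c$ has positive deficit exactly when $c<n$ and column $c+1$ contains fewer than $m$ cells of the rook's level. Such a rook exists in column $c$ exactly when $m$ does not divide $b_c$ and $\fl{b_{c+1}}=\fl{b_c}$. Thus all placements on $B$ have deficit zero if and only if $B$ is a singleton board.

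Let $\hat r_k[B]$ be the sum~\eqref{rook} with each term multiplied by $p^{-\delta(P)}$. Let $\hat h_k[B]$ be defined by~\eqref{hit} with $\hat r_k[B]$ in place of $r_k[B]$.

\begin{thm}
\label{pqthm}
Let $B$ be a Ferrers board in the $mn\times n$ rectangle.
\begin{enumerate}
\item[(i)] We have $\hat h_k[B]=p^{D-mnk}\,h_k(q/p)$. This is a symmetric polynomial in $p$ and $q$ with nonnegative integer coefficients.
\item[(ii)] All of the $h_k[B]$ have nonnegative coefficients if and only if $B$ is a singleton board. In that case $h_k[B]=\hat h_k[B]$.
\end{enumerate}
\end{thm}

\begin{proof}
Give $p$ and $q$ degree $1$, and give $x$ degree $mn$. Every cell of $B$ is occupied, is cancelled, or is counted by exactly one of $\alpha,\beta,\epsilon$. So the term of $P$ in~\eqref{rook} has degree
$$
|B|-k-mnk+\delta(P).
$$
Write the right side of~\eqref{hit} as $\sum_kr_k[B]\,G_k$. Then $G_k$ is homogeneous of degree
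$$
m\binom{n-k+1}2-(n-k)+m\binom{k+1}2+mk(n-k)+mnk=m\binom{n+1}2-n+k+mnk.
$$
Hence the contribution of $P$ to~\eqref{hit} is homogeneous of degree $D+\delta(P)$.

It follows that $\hat h_k[B]$ is homogeneous of degree $D-mnk$. Since it reduces to $h_k(q)$ at $p=1$, we obtain the formula in (i). The rest of (i) holds because $h_k(q)$ is a balanced polynomial centered at $(D-mnk)/2$. If $B$ is singleton, then all deficits vanish and $h_k[B]=\hat h_k[B]$.

Suppose that $B$ is not singleton, and let $e>0$ be the deficit of some placement. The homogeneous component of~\eqref{hit} of degree $D+e$ is
$$
H=\sum_{k\ge1}r^{(e)}_kG_k,
$$
where $r_k^{(e)}$ is the part of~\eqref{rook} coming from placements of deficit $e$. The term $k=0$ is absent because the empty placement has deficit zero. Some $r_k^{(e)}$ is nonzero and the $G_k$ have distinct degrees in $x$, so $H\ne0$. On the other hand, $G_k$ is divisible by $x-q^{mn}$ for $k\ge1$, so $H$ vanishes at $p=q=x=1$. Therefore $H$ has a negative coefficient. This is a coefficient of one of the $h_k[B]$.
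\end{proof}

\section{A weighted $p,q$-analogue}
\label{w}

A \emph{file placement} on a Ferrers board $B$ is a set $F\subseteq B$ with at most one rook in each column. If $F$ has $y_i$ rooks in row $i$, then its \emph{$m$-weight} is the product over $i$ of the numbers $1(1-m)\cdots(1-(y_i-1)m)$, where an empty row contributes $1$. Theorem 6.1 of~\cite{blrs} expands $\prod_j(x+b_j-(j-1)m)$ in the $m$-falling factorial basis and identifies the coefficients as sums of $m$-weights.

To obtain a $p,q$-analogue, we let the statistics $\alpha,\beta,\epsilon$ count cells with signed multiplicities. Given $F$, define the \emph{charge} of a cell of $B$ to be
$$
1-m\cdot(\text{the number of rooks of $F$ in its row and strictly to its left}).
$$
Let $\alpha(F)$, $\beta(F)$, and $\epsilon(F)$ be the total charges of the cells above a rook, below a rook, and in a column with no rook. Let $\wt[F]$ be the product of the brackets $[u]$ as $u$ runs over the charges of the rooks, so that $\wt[F]=\prod_i[1]\da_{y_i,m}$. Finally, put
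$$
f_k[B]=\sum_F\wt[F]\ p^{\beta(F)-m(c_1+\dots+c_k)}q^{\alpha(F)+\epsilon(F)},
$$
where $F$ runs over the file placements of $k$ rooks and $c_1,\dots,c_k$ are the occupied columns. At $p=q=1$ this is the sum of the $m$-weights. For example, if $B=(1,1)$ and $m=2$ then
$$
f_0[B]=q^2,\qquad f_1[B]=p^{-2}q^{-1}+p^{-4}q,\qquad f_2[B]=p^{-6}[-1]=-p^{-7}q^{-1}.
$$

\begin{thm}
\label{wft}
For any Ferrers board $B=(b_1,\dots,b_n)$,
$$
\sum_{k=0}^np^{xk+m\binom{k+1}2}\ f_k[B]\ [x]\da_{n-k,m}=\prod_{j=1}^n[x+b_j-(j-1)m].
$$
\end{thm}

\begin{proof}
For all $u$ and $w$, of either sign, we have
\begin{equation}
\label{add}
[u+w]=q^w[u]+p^u[w].
\end{equation}
We induct on $n$, the case $n=0$ being trivial. Let $B'=(b_1,\dots,b_{n-1})$ and let $F'$ be a file placement of $k$ rooks on $B'$. Let $u_1,\dots,u_{b_n}$ be the resulting charges in column $n$, from bottom to top. Every rook of $F'$ lies in a row meeting this column, so the $u_i$ sum to $b_n-mk$.

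Leaving column $n$ empty multiplies the term of $F'$ by $q^{b_n-mk}$. Placing a rook there in all possible ways multiplies it by
$$
p^{-mn}\sum_{i=1}^{b_n}p^{u_1+\dots+u_{i-1}}\,[u_i]\,q^{u_{i+1}+\dots+u_{b_n}}=p^{-mn}[b_n-mk],
$$
where we have used~\eqref{add} repeatedly. Thus
\begin{equation}
\label{frec}
f_k[B]=q^{b_n-mk}f_k[B']+p^{-mn}[b_n-m(k-1)]\,f_{k-1}[B'].
\end{equation}
Another use of~\eqref{add} gives
$$
[x+b_n-(n-1)m]=q^{b_n-mk}\,[x-(n-1-k)m]+p^{x+m(k+1)}\,p^{-mn}[b_n-mk].
$$
Multiply this by $p^{xk+m\binom{k+1}2}f_k[B']\,[x]\da_{n-1-k,m}$ and sum over $k$. By induction, the left side becomes the product in the theorem. By~\eqref{frec}, the right side becomes the sum.
\end{proof}

Define the \emph{weighted hit numbers} $g_k[B]$ by~\eqref{hit} with $f_k[B]$ in place of $r_k[B]$. Two boards with $n$ columns are \emph{$m$-weight equivalent} if their vectors $(b_j-(j-1)m)_{j=1}^n$ are rearrangements of one another. By~\cite[Proposition 7.1]{blrs}, this amounts to having the same weighted file placement numbers. Our last result shows that admissibility is exactly the right hypothesis in Section~\ref{pf}.

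\begin{thm}
For a Ferrers board $B$ in the $mn\times n$ rectangle, the following are equivalent.
\begin{enumerate}
\item[(a)] All of the $g_k[B]$ have nonnegative coefficients.
\item[(b)] The vector $\ba=(b_1,b_2-m,\dots,b_n-(n-1)m)$ is admissible.
\item[(c)] The board $B$ is $m$-weight equivalent to a singleton board in the same rectangle.
\end{enumerate}
When they hold, the values of the $g_k[B]$ at $p=1$ satisfy all the conclusions of Theorem~\ref{main}.
\end{thm}

\begin{proof}
Conditions (b) and (c) are equivalent by Lemma~\ref{adm}. By~\eqref{frec} and induction, $f_k[B]$ is homogeneous of degree $|B|-k-mnk$. So the degree count in the proof of Theorem~\ref{pqthm} shows that $g_k[B]$ is homogeneous, and nothing is lost by setting $p=1$. Theorem~\ref{wft} and Lemma~\ref{link} then give
$$
g_k[B]=v^{D-mnk}\,T^{\ba}_{n-k}.
$$
If (c) holds, then by~\eqref{hT} these are the $q$-hit numbers of a singleton board. This proves (a) and the final assertion.

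Now suppose that $\ba$ is not admissible. We must find a negative coefficient in some $T^{\ba}_k$. By Lemma~\ref{Tprop}(ii) we may replace $\ba$ by $m-\ba$. So we may assume that some nonpositive multiple of $m$ exceeds an entry of $\ba$ but is not itself an entry. Let $-\ell m$ be the largest nonpositive multiple of $m$ which is not an entry. After $\ell$ applications of Lemma~\ref{Tprop}(iii), we may replace $\ba$ by $\ba+\ell m$. We have reduced to the case where $\ba$ has a negative entry and no entry equal to zero.

By~\eqref{Tq}, $T_0^{\ba}$ and $T_1^{\ba}$ agree up to powers of $v$ with
$$
U_0=\prod_j[a_j]
\quad\text{and}\quad
U_1=\prod_j[a_j+m]-(1+q^m+\dots+q^{mn})\,U_0.
$$
For $c\neq0$, the smallest exponent of $q$ in $[c]$ is $\min(c,0)$. So the smallest exponent in $U_0$ is $e=\sum_j\min(a_j,0)$. Because some $a_j$ is negative, every exponent in $\prod_j[a_j+m]$ is larger than $e$. The coefficients of $q^e$ in $U_0$ and $U_1$ are therefore nonzero and of opposite signs.
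\end{proof}

\section{Open questions}
\label{oq}

\subsection{Minors of higher order}

A polynomial with nonnegative coefficients has only real zeros exactly when all minors of the Toeplitz matrix of its coefficients are nonnegative. So the following would be a complete $q$-analogue of Theorem~\ref{how}. We put $h_k(q)=0$ for $k<0$ and $k>n$.

\begin{conj}
For every Ferrers board in the $mn\times n$ rectangle, every minor of the matrix $(h_{j-i}(q))_{i,j\ge0}$ is balanced.
\end{conj}

The minors of order $1$ are covered by Theorem~\ref{main}(i). Each minor of order $2$ is a telescoping sum of differences as in~\eqref{N1}, all with the same center, and so it too is balanced. At $q=1$ all minors are nonnegative. Indeed, the hit polynomial is then the permanent of the matrix with entries $m+(x-1)c_{i,j}$, where $c_{i,j}$ counts the cells of $B$ in level $i$ and column $j$. Since $c_{i,j}$ weakly decreases with $i$, the Monotone Column Permanent Theorem~\cite{bhvw} shows that the zeros are real. We do not know a family of inequalities which could replace~\eqref{N2} for larger minors.

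\subsection{An injective proof}

Gasharov~\cite{gas} and B\'ona and Ehrenborg~\cite{be} gave combinatorial proofs that the Eulerian numbers are log-concave. Is there a weight-preserving injection on pairs of elements of $C_m\wr\fS_n$ which proves the nonnegativity in Theorem~\ref{main}(ii)? Since our argument begins by sorting the factor vector, the bijections for equivalent boards in~\cite{blrs2} may be of use.

\subsection{A representation-theoretic proof}

Each $T^{\ba}_k$ is the character of an $SL_2$-module $V_k$. Inequality~\eqref{N1} says that $V_{j-1}\otimes V_{k+1}$ embeds in $V_j\otimes V_k$, and Proposition~\ref{classical} gives a similar embedding after tensoring with irreducible modules. It would be interesting to construct these maps naturally from the board.

\end{document}
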